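\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{main}}

\title{Ascending and Descending Blocks via Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Steinhardt's extension of the Gessel-Reutenauer bijection to permutations that ascend in some blocks and descend in the others. We show that if two such permutations have the same ornament, then the first permutes the inversions of a relabeling that carries it to the second. This forces them to be equal, and a count then identifies the image. The proof needs no ordering of words, no rule for breaking ties, and no construction of an inverse.
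\end{abstract}

\section{Introduction}

We study the cycles of permutations that are monotone on prescribed intervals. Fix $A=(a_1,\ldots,a_k)$ with sum $n$, and cut $[n]=\{1,\ldots,n\}$ into consecutive \emph{blocks} $A_1,\ldots,A_k$ of these sizes. Fix also $S\subseteq[k]$. A permutation of $[n]$ is an \emph{$(A,S)$-permutation} if it is decreasing on $A_i$ for $i\in S$ and increasing on $A_i$ for $i\notin S$. The elements of $A_i$ have \emph{color} $i$, and the colors in $S$ are called \emph{descending}.

A \emph{necklace} $(w)$ is a nonempty word $w$ in the colors, read cyclically; its letters are its \emph{vertices}. An \emph{ornament} is a finite multiset of necklaces, and it is \emph{$A$-compatible} if each color $i$ appears $a_i$ times. Recording the colors along each cycle of a permutation $\pi$ gives an $A$-compatible ornament $\Phi(\pi)$. The lengths of its necklaces are the cycle lengths of $\pi$, so $\Phi$ preserves cycle structure.

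Gessel and Reutenauer \cite{GR} showed in 1993 that $\Phi$ is injective when $S=\emptyset$, and found its image. Steinhardt \cite{Ste} did the same for every $S$; he notes that his bijection can be regarded as equivalent to one of Reiner \cite{Rei} for signed permutations.

To describe the image, recall that every nonempty word is uniquely a power $u^r$ of a \emph{primitive} word $u$, meaning one whose rotations are all different. The necklace $(u^r)$ is said to be \emph{$r$-repeating} with \emph{fundamental period} $u$, and it is \emph{primitive} if $r=1$. Call a word or necklace \emph{even} or \emph{odd} according to the number of its letters that lie in $S$. An ornament is \emph{admissible} if it has the following three properties.

\begin{enumerate}
\item Each necklace with an even fundamental period is $1$-repeating.
\item Each necklace with an odd fundamental period is $1$- or $2$-repeating.
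\item No odd necklace occurs more than once.
\end{enumerate}

\noindent The main theorem of \cite{Ste} is the following.

\begin{restated}
The cycle-structure-preserving map $\Phi$ is injective on the $(A,S)$-permutations, and its image is the set of admissible $A$-compatible ornaments.
\end{restated}

The earlier treatments known to us recover $\pi$ by sorting infinite words. Steinhardt attaches a signed word to each vertex and proves that the lexicographic order of these words dictates the order of the vertices. He resolves ties by grouping vertices into packets, packets into orbits, and orbits into templates, and then shows that each template comes from exactly one $(A,S)$-permutation. Gessel, Restivo, and Reutenauer \cite{GRR} use the alternating lexicographic order for the case $S=[k]$, and Archer and Elizalde \cite{AE} use signed orders for cyclic permutations. The recent accounts in \cite{Eli} and \cite{DE} also describe the inverse by sorting.

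Our proof replaces the signed words, their order, and the templates by one observation. Suppose that $h$ preserves the blocks and conjugates an $(A,S)$-permutation $\pi$ to another one. Then $\pi$ sends inversions of $h$ to inversions of $h$. Ascending and descending blocks behave identically here, and repeated necklaces need no separate treatment. Injectivity follows in a few lines, and the description of the image follows by counting.

We have not seen this argument applied to $\Phi$ before, but the other ingredients are known. We check admissibility with Steinhardt's observation that going once around a fundamental period preserves or reverses order. Our count uses the splitting of $2$-repeating necklaces from his second bijection, together with a classical identity for primitive necklaces that is usually attributed to Witt and also follows from Lyndon factorization \cite[Theorem 5.1.5]{Lot}. Counting with this identity is a familiar device; see, for example, \cite[Section 3]{Eli}. Finally, injectivity for $S=\emptyset$ says that distinct minimal coset representatives of a Young subgroup are never conjugate under that subgroup. This is a case of the theory of partial conjugation in Coxeter groups, due to B\'edard, Lusztig, and He; see \cite{He} and \cite{FH}. We assume none of these results.

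Section \ref{bijection} contains the whole proof. In Section \ref{corollaries} we show that the same argument yields an explicit inverse, and we recover Steinhardt's enumeration of derangements. Section \ref{conclusion} points to an open question.

\section{The Bijection}
\label{bijection}

An \emph{inversion} of a permutation $h$ is an unordered pair $\{x,y\}$ whose order $h$ reverses. We compose permutations from right to left.

We begin with an example. Let $A=(4,4)$ and $S=\{1\}$, and take
\[
\pi = 7\ 6\ 5\ 4\ 1\ 2\ 3\ 8 = (1\ 7\ 3\ 5)(2\ 6)(4)(8),
\qquad
\Phi(\pi)=(1212)(12)(1)(2).
\]
Turning the first necklace halfway around gives the relabeling $h=(1\ 3)(5\ 7)$. Its inversions are the three pairs in $\{1,2,3\}$ and the three pairs in $\{5,6,7\}$, and $\pi$ permutes these six pairs. Each of them lies inside $\pi(A_1)=\{4,5,6,7\}$ or inside $\pi(A_2)=\{1,2,3,8\}$, and $h$ preserves both sets. Notice also that the colors $1,2,1,2,\ldots$ are read starting from exactly the points $1,2,3$. The map $\pi^2$ reverses these points: the exchanged pair accounts for $(1212)$, and the middle point accounts for $(12)$.

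The general argument uses two elementary facts, which we prove at the end of the section.

\begin{lemma}
\label{sorting}
Let $h$ be a permutation of $[n]$ and let $B\subseteq[n]$. If no inversion of $h$ has exactly one element in $B$, then $h(B)=B$.
\end{lemma}

\begin{lemma}
\label{counting}
There are $\binom{n}{a_1,\ldots,a_k}$ $A$-compatible ornaments in which every necklace is primitive.
\end{lemma}

\begin{theorem}
\label{main}
The cycle-structure-preserving map $\Phi$ is injective on the $(A,S)$-permutations, and its image is the set of admissible $A$-compatible ornaments.
\end{theorem}

\begin{proof}
An $(A,S)$-permutation $\pi$ is determined by the sets $\pi(A_1),\ldots,\pi(A_k)$, and these can be any ordered partition of $[n]$ with sizes $a_1,\ldots,a_k$. In particular, there are $\binom{n}{a_1,\ldots,a_k}$ such permutations.

\medskip
\noindent\emph{Step 1: $\Phi$ is injective.}
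Let $\pi$ and $\sigma$ be $(A,S)$-permutations with the same ornament. Matching their cycles, color for color, gives a permutation $h$ with $h\pi=\sigma h$ and $h(A_i)=A_i$ for all $i$.

Let $\{x,y\}$ be an inversion of $h$. The blocks are intervals preserved by $h$, so $x$, $y$, $h(x)$, $h(y)$ all lie in one block. There $\pi$ and $\sigma$ are monotone in the same direction, so $\sigma h(x),\sigma h(y)$ are in the opposite order to $\pi(x),\pi(y)$. Since $\sigma h=h\pi$, this says that $\{\pi(x),\pi(y)\}$ is an inversion of $h$.

Thus $\pi$ maps the finite set of inversions of $h$ injectively into itself, and hence onto itself. Every inversion is therefore the image under $\pi$ of a pair within a block, so it lies inside one of the disjoint sets $\pi(A_i)$. By Lemma \ref{sorting},
\[
\pi(A_i)=h\pi(A_i)=\sigma h(A_i)=\sigma(A_i)
\]
for all $i$, and so $\pi=\sigma$.

\medskip
\noindent\emph{Step 2: $\Phi(\pi)$ is admissible.}
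Fix a primitive word $u$ of length $p$, and let $X$ be the set of points $x$ for which the colors of $x,\pi(x),\pi^2(x),\ldots$ spell $uuu\cdots$. As $u$ is primitive, a point of $X$ returns to $X$ after $j$ steps exactly when $p$ divides $j$. So $\pi^p$ permutes $X$, and its $r$-cycles on $X$ correspond to the copies of $(u^r)$ in $\Phi(\pi)$.

Each set $\pi^j(X)$ lies in one block, so $\pi^p$ is increasing on $X$ if $u$ is even and decreasing if $u$ is odd. In the first case it is the identity, which gives condition 1. In the second it is the reversal of $X$, an involution with at most one fixed point. This gives condition 2, and also condition 3, because $(uu)$ is even.

\medskip
\noindent\emph{Step 3: every admissible $A$-compatible ornament occurs.}
In an admissible ornament, cut each necklace $(uu)$ into two copies of $(u)$. The result has only primitive necklaces, and every such result arises exactly once. Indeed, $m$ copies of an even $(u)$ can come only from $m$ copies of $(u)$, while $m$ copies of an odd $(u)$ come from exactly $\lfloor m/2\rfloor$ copies of $(uu)$ and $m\bmod 2$ copies of $(u)$. By Lemma \ref{counting}, there are therefore $\binom{n}{a_1,\ldots,a_k}$ admissible $A$-compatible ornaments. Steps 1 and 2 show that $\Phi$ is an injection between two finite sets of this size, so it is a bijection.
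\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{sorting}]
In the list $h(1),\ldots,h(n)$, underline the entries whose positions are in $B$. Sort the list by repeatedly exchanging two adjacent entries that are out of order. An exchange affects the relative order of no other pair, so any two entries we exchange were out of order from the start. Hence both are underlined or neither is, and the set of underlined positions never changes. That set is $B$ at the beginning and $h(B)$ at the end.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counting}]
For a word or necklace $w$, let $|w|$ be its length and let $t^w$ be the product of the variables $t_i$ over its letters $i$. We want the coefficient of $t_1^{a_1}\cdots t_k^{a_k}$ in the formal power series $F=\prod_\nu(1-t^\nu)^{-1}$, where $\nu$ runs over the primitive necklaces. Every nonempty word $w$ is uniquely $u^r$ with $u$ primitive. A given pair $(\nu,r)$, with $\nu=(u)$, accounts for $|\nu|$ words, each of length $r|\nu|$. Hence
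\[
\log F=\sum_\nu\sum_{r\ge1}\frac{(t^\nu)^r}{r}
=\sum_{w}\frac{t^w}{|w|}
=\sum_{\ell\ge1}\frac{(t_1+\cdots+t_k)^\ell}{\ell}.
\]
So $F=1/(1-t_1-\cdots-t_k)$, and the coefficient is $\binom{n}{a_1,\ldots,a_k}$.
\end{proof}

\section{Proofs of the Corollaries}
\label{corollaries}

Nothing in this section is needed for Theorem \ref{main}. We first show that counting has not cost us an explicit inverse. The procedure is a form of the repeated sorting familiar from the Burrows-Wheeler transform \cite{BW}.

List the vertices of an ornament in any order. A \emph{pass} makes a new list, arranged by increasing color. The vertices of color $i$ are placed in the order that their successors had in the old list if $i\notin S$, and in the reverse of that order if $i\in S$.

\begin{corollary}
\label{inverse}
Let $\pi$ be an $(A,S)$-permutation. After $N=\binom n2$ passes on $\Phi(\pi)$, the successors of the vertices of color $i$ occupy exactly the positions $\pi(A_i)$. These sets determine $\pi$.
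\end{corollary}

\begin{proof}
Identify the vertices with $[n]$ so that $x$ has successor $\pi(x)$, and let $h_j(x)$ be the position of $x$ after $j$ passes. By the definition of a pass, an inversion of $h_{j+1}$ lies within a block, and $\pi$ sends it to an inversion of $h_j$. So if $e$ is an inversion of $h_N$, each of $e,\pi(e),\ldots,\pi^{N-1}(e)$ lies within a block. There are only $N$ pairs in all, so this list includes $\pi^{-1}(e)$. Thus $e$ lies inside some $\pi(A_i)$, and Lemma \ref{sorting} gives $h_N(\pi(A_i))=\pi(A_i)$ for every $i$.
\end{proof}

The count in Step 3 also gives Steinhardt's formula for derangements. The case $S=[k]$ is due to Han and Xin \cite{HX}.

\begin{corollary}
\label{derangements}
The $(A,S)$-permutations without fixed points are counted by the coefficient of $t_1^{a_1}\cdots t_k^{a_k}$ in
\[
\frac{1}{1-t_1-\cdots-t_k}\,\prod_{i\notin S}(1-t_i)\prod_{i\in S}\frac{1}{1+t_i}.
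\]
\end{corollary}

\begin{proof}
Fixed points correspond to necklaces of length one. After the cutting in Step 3, their absence means that $(i)$ does not occur for $i\notin S$ and occurs an even number of times for $i\in S$. In the product $F$, this replaces the factor $(1-t_i)^{-1}$ by $1$ in the first case and by $(1-t_i^2)^{-1}$ in the second.
\end{proof}

\section{Conclusion and Open Problems}
\label{conclusion}

Steinhardt obtained the count in Lemma \ref{counting} from his theorem and asked for a direct derivation. The classical computation above supplies one, and this allows the implication to run the other way: once $\Phi$ is known to be injective with admissible values, no preimage has to be constructed.

He also considered permutations that follow an arbitrary prescribed pattern in each block. He suggested that the fibers of $\Phi$ might have bounded size when the number of blocks is fixed and the patterns have boundedly many inversions. Step 1 has a counterpart in that setting. If the patterns have $m$ inversions in total, then $\pi$ sends all but at most $2m$ inversions of $h$ to inversions of $h$, since a pair $e$ can fail only if $\pi$ reverses $e$ or $\sigma$ reverses $h(e)$. We do not know whether this is enough to bound the fibers.

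\end{document}
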